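# Linearly Stable Regular Black Strings and (2+1) Black Holes in Unimodular Gravity Supported by Maxwell Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work we determine which Maxwell-supported regular solutions of non-conservative unimodular gravity are linearly stable outside the horizon. For a general mass function, we reduce the coupled perturbations of the metric, the Maxwell field and the cosmological function $\Lambda$ to master equations. Their conserved energy is a sum of squares in which only one coefficient can change sign, and this gives a necessary and sufficient stability criterion. With reflecting boundary conditions, a black string is stable if and only if $\Lambda(r)$ is non-decreasing outside the horizon. Otherwise, long-wavelength perturbations grow at arbitrarily large rates. We construct all stable regular black strings with analytic profiles by a quadrature. The Bardeen-type string is stable exactly for $\mu\ge7^{3/2}q^3/4$, the Hayward-type string for $\mu\ge9\lambda^3/(8\ell^3)$, and the Cataldo–García black hole for $a\le\ell/2$. We also discuss energy conditions, the interior, and spherical black holes.

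## I. Introduction

Alencar and Borralho [1] have recently shown that regular black strings and $(2+1)$ black holes can be supported by a Maxwell field in unimodular gravity (UG), if the energy-momentum tensor is not separately conserved. A mass function is allowed whenever a geometric function $H(r)$ is non-negative, and positive combinations of allowed mass functions are again allowed. The mechanism was introduced for spherical black holes [2]. It has also been applied to the Dymnikova geometry [3], to wormholes [4] and to Gauss–Bonnet gravity [5]. Formally, the source is a charged fluid with $p=-\rho$, as in electromagnetic mass models [6].

These works construct equilibrium configurations. Their stability is posed as an open problem in Ref. [1], and we know of no later treatment of it.

More is known for nonlinear electrodynamics (NED). Moreno and Sarbach [7] gave sufficient conditions for a stable exterior. De Felice and Tsujikawa [8] found an angular gradient instability near every regular center, and related obstructions hold for dyonic solutions [9] and for curvature couplings [10]. These results do not apply to UG, where the same metrics solve different field equations.

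Here we strengthen the existence result of Ref. [1] to the existence and classification of *linearly stable* solutions. In $n+2$ dimensions, with $n=1,2$, the metric function $f$, the electric field $E$ and the horizon radius $r_h$ define a critical wave number,

$$k_c^2=\sup_{r>r_h}\left(-\frac{n\,r f\,\Lambda'}{E^2}\right).$$

We prove that perturbations with wave number $k\ge k_c$ along the horizon are stable, and that every polar sector with $0<k<k_c$ is unstable.

We use the harmonic decomposition of Refs. [11,12]. Our one-form $Z_a$ and our master variables adapt Moncrief's construction [13], in the form given in Ref. [7]. The new steps are the treatment of the non-conservative source, the sum-of-squares energy, and the resulting criterion.

Section II fixes the background, and Sec. III reduces the perturbation equations. The criterion is proved in Sec. IV and applied in Sec. V. Section VI discusses physical properties, and Sec. VII concludes.

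## II. Unimodular gravity framework

In the normalization of Ref. [1], the field equations are

$$G_{\mu\nu}+\Lambda(x)g_{\mu\nu}=T_{\mu\nu}=2F_{\mu\alpha}F_\nu{}^\alpha-\tfrac12g_{\mu\nu}F_{\alpha\beta}F^{\alpha\beta},\qquad dF=0.\tag{1}$$

As in that work, $\Lambda$ has no equation of its own and the current is defined by the divergence of $F$. We add no equation of state or constitutive law. Any perturbation can be made to preserve the volume density by a coordinate change $\xi^t\partial_t$ with $2\partial_t\xi^t=-g^{\mu\nu}\delta g_{\mu\nu}$. We may therefore calculate in any gauge.

The backgrounds are

$$ds^2=g_{ab}dx^adx^b+r^2\gamma_{ij}dz^idz^j,\qquad g_{ab}dx^adx^b=-f\,dt^2+\frac{dr^2}{f},\qquad F_{ab}=E(r)\,\epsilon_{ab},\tag{2}$$

where $\gamma$ has dimension $n$ and curvature $K$. We treat the black string, $(n,K)=(2,0)$, the $(2+1)$ black hole, $(1,0)$, and the spherical black hole, $(2,1)$. Equation (1) gives

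$$H\equiv2E^2=\frac{f''}{2}+\frac{(n-2)f'}{2r}+\frac{(n-1)(K-f)}{r^2},\qquad \varrho\equiv E^2+\Lambda=\frac{n}{2r^n}\left[r^{n-1}(K-f)\right]'.\tag{3}$$

We introduce a function $P$ proportional to the square of the enclosed charge. From Eq. (3),

$$P\equiv2n\,r^{2n}E^2,\qquad \varrho'=-\frac{2nE^2}{r},\qquad \Lambda'=-E^2\,\frac{P'}{P}.\tag{4}$$

Throughout, we assume that $f$ is real-analytic and $E^2>0$ for $r>0$, that $\Lambda$ is not constant, and that $f>0$ beyond its largest zero $r_h>0$. All the regular black strings and black holes exhibited in Ref. [1] satisfy these assumptions. As in that work, *regular* means that the curvature invariants are bounded.

Let $D_a$ and $\hat D_i$ be the covariant derivatives of $g_{ab}$ and $\gamma_{ij}$, and let $r_a=D_ar$. Scalar harmonics obey $\hat D^2Y=-k^2Y$. On the infinite string every $k\ge0$ occurs. On the circle $k$ is an integer, and on the sphere $k^2=l(l+1)$. For $k>0$ we define

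$$c=(n-1)(k^2-nK)\ge0,\qquad W=k^2+\frac n2(rf'-2f),\qquad U=r^{n-1}W.\tag{5}$$

The constant $c$ vanishes exactly when $\hat D_i\hat D_jY$ is pure trace, that is, for $n=1$ or $l=1$. Equation (3) implies

$$U'=c\,r^{n-2}+P\,r^{-n}>0.\tag{6}$$

Since $W(r_h)\ge k^2$, both $U$ and $W$ are positive outside the horizon.

## III. Perturbations in the non-conservative framework

### A. Polar field equations

For $k>0$ we use the Regge–Wheeler gauge,

$$\tilde g_{ab}=g_{ab}+h_{ab}Y,\quad \tilde g_{ai}=0,\quad \tilde g_{ij}=\tilde r^2\gamma_{ij},\quad \tilde r=r(1+\sigma Y),\quad \tilde A=A+Y\mathcal A_a\,dx^a.\tag{7}$$

A tilde marks a perturbed quantity, and $\delta$ applied to a scalar denotes the coefficient of $Y$ in its perturbation. We write

$$h=h^a{}_a,\qquad C_a=h_{ab}r^b,\qquad Z_a=C_a-2rD_a\sigma .$$

To first order, the Ricci tensor is

$$\begin{aligned}
R_{ab}&=\tfrac12\,{}^{(2)}\!\tilde R\,\tilde g_{ab}-\frac{n}{\tilde r}\tilde D_a\tilde D_b\tilde r+\frac{k^2}{2r^2}h_{ab}Y,\\
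R_{ij}&=\Big[(n-1)\big(K-(\tilde D\tilde r)^2\big)-\tilde r\,\tilde\Box\tilde r+k^2\sigma Y\Big]\gamma_{ij}-\Big[\frac h2+(n-2)\sigma\Big]\hat D_i\hat D_jY,\\
R_{ai}&=\frac12\Big[D^bh_{ab}+\frac{n-2}{r}C_a-D_ah+\frac{r_a}{r}h-2(n-1)D_a\sigma\Big]\partial_iY.
\end{aligned}\tag{8}$$

With $\tilde F_{ab}=\tilde E\tilde\epsilon_{ab}$, the source is

$$T^a{}_b=-\tilde E^2\delta^a_b,\qquad T^i{}_j=\tilde E^2\delta^i_j,\qquad T_{ai}=\tau_a\partial_iY,\qquad \tau_a=2E\epsilon_{ab}\mathcal A^b.\tag{9}$$

The trace-free $ij$ equation and the $ai$ equation read

$$h=0\quad\text{if }c>0,\qquad\qquad R_{ai}=\tau_a\partial_iY.\tag{10}$$

The combination $G_{ab}-\tilde g_{ab}G^d{}_d$ of the $ab$ equations gives

$$-\frac{n}{\tilde r}\tilde D_a\tilde D_b\tilde r+\frac{n(n-1)}{2\tilde r^2}\big[K-(\tilde D\tilde r)^2\big]\tilde g_{ab}+\frac{k^2Y}{2r^2}\big[h_{ab}+2(n-1)\sigma g_{ab}\big]=\tilde\varrho\,\tilde g_{ab}.\tag{11}$$

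We measure perturbations at fixed areal radius by setting

$$(\tilde D\tilde r)^2=f(\tilde r)+NY,\qquad \tilde\varrho=\varrho(\tilde r)+\bar\varrho\,Y,\qquad \tilde\Lambda=\Lambda(\tilde r)+\bar\Lambda Y.\tag{12}$$

Then $N=-Z^r-(rf'-2f)\sigma$.

Contract Eq. (11) with $\tilde r^n\tilde D^b\tilde r$. Its first two terms combine into $\frac n2D_a\{\tilde r^{n-1}[K-(\tilde D\tilde r)^2]\}$. Subtracting Eq. (3) evaluated at $\tilde r$, we find

$$r^{n-2}Z_a=D_a\Big[r^{n-1}\Big(\frac{nN}{k^2}-2\sigma\Big)\Big]+\frac{2r^n}{k^2}\,\bar\varrho\,r_a.\tag{13}$$

The trace of Eq. (11) is

$$-\frac nr\big[\delta(\Box r)-rf''\sigma\big]-\frac{n(n-1)}{r^2}N+\frac{k^2}{2r^2}\big[h+4(n-1)\sigma\big]=2\bar\varrho,\tag{14}$$

where $\delta(\Box r)=\Box(r\sigma)-D^aC_a+\frac12fh'$. Since $D_aD_br=\frac12f'g_{ab}$, the definition of $Z_a$ and the radial $ai$ equation give, respectively,

$$\begin{aligned}
\Box(r\sigma)&=\tfrac12D^a(C_a-Z_a)+f\sigma'+f'\sigma,\\
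D^aC_a&=2\tau^r-\frac{n-2}{r}Z^r+fh'+2f\sigma'+\frac{rf'-2f}{2r}\,h.
\end{aligned}$$

We insert these in Eq. (14), multiply by $2r/n$, and use Eqs. (3) and (6):

$$r^{-n}D^a(r^nZ_a)+2\tau^r+\frac{Wh+4r^{2-n}U'\sigma}{nr}=\frac{4r}{n}\,\bar\varrho.\tag{15}$$

We now turn to the matter. The identity $\delta E=-\epsilon^{ab}D_a\mathcal A_b-Eh/2$ and the $i$ component of $\nabla^\mu T_{\mu\nu}=\partial_\nu\Lambda$ are

$$E\,D^a(\tau_a/E)+\delta(E^2)+E^2h=0,\qquad r^{-n}D^a(r^n\tau_a)+\delta(E^2)+E^2h=\delta\Lambda.\tag{16}$$

Their difference fixes the perturbation of $\Lambda$, which is why no equation of state is needed:

$$\delta\Lambda=\frac{P'}{2P}\,\tau^r,\qquad \bar\Lambda=\frac{P'}{2P}\big(\tau^r+2rE^2\sigma\big).\tag{17}$$

With $\delta(E^2)=\bar\varrho-2nE^2\sigma-\delta\Lambda$, either of Eqs. (16) becomes

$$\frac{P}{r^n}D^a\Big(\frac{r^n\tau_a}{P}\Big)+\bar\varrho+E^2(h-2n\sigma)=0.\tag{18}$$

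The $a$ component of the same law is $D_a\tilde\varrho+2n\tilde E^2D_a\ln\tilde r+k^2\tau_aY/r^2=0$, which gives

$$D_a(r^{2n}\bar\varrho)-2n\,r^{2n-1}\bar\Lambda\,r_a+k^2r^{2n-2}\tau_a=0.\tag{19}$$

### B. Master equations

Define $\psi$, $v$, $X$ and $\chi$ by

$$W\psi=\frac{nN}{k^2}-2\sigma,\qquad v=\frac{2r^{2n}}{k^2}\bar\varrho+P\psi,\qquad Z^r=rWX,\qquad \tau^r=nr^2E^2(X-\chi),\tag{20}$$

and abbreviate

$$y=c\,r^{n-2}\psi+\frac{v}{r^n},\qquad B=\frac1U\Big(c\,r^{n-2}X+\frac{P\chi}{r^n}+\frac{2k^2y}{nr}\Big).$$

The expression for $N$, Eq. (13), and Eq. (19) combined with Eq. (17) become, in this order,

$$\begin{aligned}
2\sigma&=-nrX-k^2\psi,\\
r^{n-2}Z_a&=UD_a\psi+y\,r_a,\\
2r^{2n-2}\tau_a&=PD_a\psi-D_av-\frac{nrP'}{k^2}\,\chi\,r_a.
\end{aligned}\tag{21}$$

Contracting the last two relations with $r^a$, we obtain

$$X=f\Big(\psi'+\frac yU\Big),\qquad \Delta\,\chi=f\Big(\frac{v'}{P}+\frac yU\Big),\tag{22}$$

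where $\Delta$ is the function

$$\Delta(r)=1-\frac{nrfP'}{k^2P}=1+\frac{nrf\Lambda'}{k^2E^2}.\tag{23}$$

For any one-form, $D^aV_a=-\dot V_t/f+(V^r)'$. Substituting Eqs. (20) and (21) in Eq. (15) and dividing by $rW$ gives

$$\frac{\ddot\psi}{f}=X'+\frac{2X}{r}+\frac{h}{nr^2}-B.\tag{24}$$

Similarly, Eq. (18) multiplied by $2r^{2n-2}/P$ is

$$\frac{\ddot v}{Pf}-\frac{\ddot\psi}{f}+r^{n-2}\big[r^{2-n}(X-\chi)\big]'+\frac{k^2}{r^2}\Big(\frac vP-\psi\Big)+\frac{h-2n\sigma}{nr^2}=0.$$

When $\ddot\psi$ and $\sigma$ are eliminated, the explicit terms in $X$, $\psi$ and $h$ cancel. This leaves

$$\frac{\ddot v}{Pf}=r^{n-2}\big(r^{2-n}\chi\big)'-B-\frac{k^2v}{r^2P}.\tag{25}$$

For $c>0$ the gauge is completely fixed and $h=0$. Equations (22), (24) and (25) then form a closed system for $\Phi=(\psi,v)$.

For $c=0$ there is a residual gauge vector $L\,\hat D^iY\partial_i-r^2YD^aL\,\partial_a$, with $L(t,r)$ arbitrary. It produces the shifts

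$$\sigma\to\sigma-rfL'-\frac{k^2L}{n},\qquad N\to N+\frac{k^2}{n}\big[(rf'-2f)L-2rfL'\big],\qquad \bar\varrho\to\bar\varrho-2k^2E^2L.$$

Hence $\psi\to\psi+2L/n$, while $v$ is invariant. We set $\psi=0$. Equation (25) and the second of Eqs. (22) then close on $\Phi=v$, and Eq. (24) determines $h$.

### C. Reconstruction of the fields

To prove an instability we also need the converse statement, that every smooth solution of the master equations gives a solution of the linearized Eq. (1).

Given such a solution, define $\sigma$, $\bar\varrho$, $Z_a$ and $\tau_a$ by Eqs. (20) and (21), and $\delta\Lambda$ by Eq. (17). Since $f\ne0$, the quantities $C_a$ and $h$ determine $h_{ab}$. Since $E\ne0$, $\tau_a$ determines $\mathcal A_a$. Reversing the algebra of Sec. III B gives Eqs. (13), (15), (18) and (19).

The first of Eqs. (16) is an identity. Comparing it with Eq. (18) shows that $\bar\varrho$ is the actual density perturbation. Equations (17) and (19) then say that $T_{\mu\nu}-\Lambda g_{\mu\nu}$ is conserved. The residual $\mathcal R_{\mu\nu}=G_{\mu\nu}+\Lambda g_{\mu\nu}-T_{\mu\nu}$ is therefore conserved too.

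The trace-free part of $\mathcal R_{ij}$ vanishes by construction, and Eq. (13) states that $\mathcal R^t{}_t=\mathcal R_{tr}=0$. The remaining components are

$$\mathcal R^r{}_r=\alpha Y,\qquad \mathcal R_{ai}=e_a\partial_iY,\qquad \mathcal R^i{}_j=\beta Y\delta^i_j .$$

Equation (15) was obtained by combining the trace of Eq. (11) with the radial $ai$ equation, and it states that $\alpha=-nfe_r/r$. The $t$, $i$ and $r$ components of $\nabla^\mu\mathcal R_{\mu\nu}=0$ are

$$e_t=0,\qquad \beta=-\frac{(r^nfe_r)'}{r^n},\qquad \frac{(r^n\alpha)'}{r^n}+\frac{f'}{2f}\alpha-\frac{n\beta}{r}-\frac{k^2e_r}{r^2}=0.$$

After substituting $\alpha$ and $\beta$, the last equation reduces to $We_r=0$. Since $W>0$, the whole residual vanishes. The perturbation is not pure gauge when $\Phi\ne0$, because $\Phi$ is gauge invariant.

### D. Axial and homogeneous perturbations

For $n=2$, take $\delta g_{ai}=r^2w_aS_i$ and $\delta A_i=\nu S_i$, with $S_i=\hat\epsilon_i{}^j\partial_jY$. Parity forbids a perturbation of $\Lambda$. The standard axial Einstein equations [7,11,12] are

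$$-D_b\big[r^4(D^bw^a-D^aw^b)\big]+c\,r^2w^a=-4r^2E\,\epsilon^{ab}D_b\nu,\qquad c\,D^a(r^2w_a)=0.\tag{26}$$

The divergence of the first equation gives $(r^2E)'\,\dot\nu=0$. The zeros of $P'$ are isolated, so $\nu$ is independent of time.

For $c>0$, write $r^2w^a=\epsilon^{ab}D_b\Omega$. Equation (26) integrates to

$$r^4D^a(r^{-2}D_a\Omega)=c\,\Omega+\Sigma(r),\qquad \Sigma'=4r^2E\nu'.$$

Multiplying by $\dot\Omega/r^4$, we find

$$\partial_t\Big[\frac{\dot\Omega^2}{r^2f}+\frac{f\Omega'^2}{r^2}+\frac{(c\,\Omega+\Sigma)^2}{c\,r^4}\Big]=2\,\partial_r\Big[\frac{f\Omega'\dot\Omega}{r^2}\Big].\tag{27}$$

This energy density is non-negative on every background. The other sectors are elementary.

- **Killing vector harmonics.** These occur for $l=1$ and for constant $S_i$ on the cylinder or circle. Equation (26) holds with $c=0$, with $r^4$ replaced by $r^{n+2}$ and $r^2E$ by $r^nE$. The invariants $\nu$ and $dw$ are therefore independent of time.
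- **Scalar perturbations with $k=0$.** Choose $\sigma=h_{tr}=0$. The trace-free part of Eq. (11) gives $\dot h_{rr}=0$ and $h'=0$, so the perturbation is static after a redefinition of $t$.
- **A homogeneous $\delta F_{ij}$.** It is constant by $dF=0$ and does not contribute to $T_{\mu\nu}$ at this order.
- **A homogeneous shear of the cylinder.** Its amplitude obeys $D^a(r^2D_a\zeta)=0$ [12], with non-negative energy density $r^2(\dot\zeta^2/f+f\zeta'^2)$.

Exponential growth can therefore arise only in the polar sector with $k>0$.

## IV. Stability criterion

### A. Conserved energy

Multiply Eq. (24) by $c\,r^n\dot\psi$ and Eq. (25) by $r^{2-n}\dot v$, and add the results. Recall that $c>0$ requires $n=2$ and $h=0$. The terms containing $B$ sum to $-r^2B\dot y$, so the right-hand side is

$$\mathcal F'-c\,r^nX\Big(\dot\psi'+\frac{\dot y}{U}\Big)-r^{2-n}P\chi\Big(\frac{\dot v'}{P}+\frac{\dot y}{U}\Big)-\frac{2k^2r\,y\dot y}{nU}-\frac{k^2v\dot v}{r^nP},$$

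with the flux $\mathcal F=c\,r^nX\dot\psi+r^{2-n}\chi\dot v$. By Eq. (22), the two parentheses equal $\dot X/f$ and $\Delta\dot\chi/f$. Thus $\partial_t\mathcal E=2\,\partial_r\mathcal F$, where

$$\boxed{\ \mathcal E=\frac{c\,r^n}{f}\big(\dot\psi^2+X^2\big)+\frac{r^{2-n}}{f}\Big(\frac{\dot v^2}{P}+P\,\Delta\,\chi^2\Big)+k^2\Big(\frac{2r\,y^2}{nU}+\frac{v^2}{r^nP}\Big).\ }\tag{28}$$

Outside the horizon, $\Delta$ is the only coefficient that can be negative.

As a check, take $(n,K)=(2,1)$ and constant $P$, so that $\Delta=1$. Integrating the cross terms of Eq. (28) by parts reproduces the Reissner–Nordström case of the potential matrix in Eq. (47) of Ref. [7].

We call a boundary condition *reflecting* if the flux through $r=\infty$ vanishes over every time interval. For the string, the gravitational part of the flux is $k^2(rX)(r\dot\psi)$. With both factors bounded, it vanishes under the Dirichlet condition $r\psi\to0$. It also vanishes under the Robin condition $rX\to0$, which by Eq. (21) means $\sigma\to0$.

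### B. Stability when $\Delta\ge0$

Suppose that $\Delta\ge0$ for all $r>r_h$. Consider a smooth solution with reflecting boundary conditions, whose energy $\int\mathcal E\,dr$ is bounded on bounded time intervals.

Near the horizon $\Delta\ge1/2$, and hence $|\mathcal F|\le f\mathcal E$. Because $\int dr/f$ diverges there, $\int_0^T|\mathcal F|\,dt$ tends to zero along a sequence $r\to r_h$. The energy is therefore constant, and it bounds the integral of each term in Eq. (28).

On any compact radial interval this bounds $v$, $y$, $cX$ and $\Delta\chi$ in $L^2$. The definition of $y$ and Eq. (22) then bound $\Phi$ and $\Phi'$ in $L^2$. By the one-dimensional Sobolev inequality, $\Phi$ is bounded on that interval, uniformly for all time. In particular, there are no growing modes. The same argument applies to Eq. (27).

### C. Instability when $\Delta<0$ somewhere

Write the master equations as $\ddot\Phi=-\mathsf A\Phi$ in the Hilbert space with norm

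$$\|\Phi\|^2=\int_{r_h}^\infty\Big(c\,r^n|\psi|^2+\frac{r^{2-n}|v|^2}{P}\Big)\frac{dr}{f}.$$

The calculation in Sec. IV A shows that $\mathsf A$ is symmetric on compactly supported functions. It also shows that $\langle\Phi,\mathsf A\Phi\rangle$ is the integral of the terms of Eq. (28) without time derivatives.

The function $\Delta$ is analytic and equals one at $r_h$, so its zeros are isolated. They are not singular points of the equations. To see this, let $\mathsf G(r)$ be a fundamental matrix of the system $\psi'+y/U=v'+Py/U=0$, keeping only the second equation when $c=0$. The substitution $\Phi=\mathsf G\,\Xi$ brings $\mathsf A$ to the Sturm–Liouville form

$$\mathsf w^{-1}\big[-(\mathsf p\,\Xi')'+\mathsf q\,\Xi\big],$$

where $\mathsf w>0$, $\mathsf q$ and $\mathsf p^{-1}$ are smooth, real and symmetric. The standard theory [14] therefore applies. The minimal operator has equal and finite deficiency indices, so self-adjoint extensions exist. As in Ref. [15], a choice of extension is a choice of boundary conditions. We take an arbitrary one.

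Let $\eta\ne0$ be a smooth function with compact support in an interval where $\Delta<0$. For $\psi=0$ and $v=\eta(r)\sin(jr)$, the norm stays bounded as $j\to\infty$, whereas

$$\langle\Phi,\mathsf A\Phi\rangle=j^2\int\frac{r^{2-n}f}{P\Delta}\,\eta^2\cos^2(jr)\,dr+O(j)\longrightarrow-\infty.\tag{29}$$

Hence the spectrum is unbounded below, as is known for scalar operators whose leading coefficient changes sign [16].

For any $\Gamma>0$ we can then choose $\Phi_0\ne0$ with spectral support in a bounded subset of $(-\infty,-\Gamma^2]$. The solution $\Phi(t)=e^{t\sqrt{-\mathsf A}}\,\Phi_0$ obeys

$$\|\Phi(t)\|\ge e^{\Gamma t}\|\Phi_0\|,\qquad t\ge0.\tag{30}$$

It lies in the domain of every power of $\mathsf A$. Since the first-order radial system has smooth coefficients, $\psi$, $v$, $X$ and $\chi$ are smooth. By Sec. III C, they define a physical solution of the linearized field equations.

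If also $\Delta\ge0$ at large $r$, the growing solutions can be taken to be separated modes. Split the exterior into a compact interval containing the set $\{\Delta<0\}$ and two outer intervals. The operator has discrete spectrum on the first, and the minimal operators on the other two are non-negative. By the decomposition method [14], the essential spectrum lies in $[0,\infty)$. Equation (29) then gives eigenvalues $-s_j^2\to-\infty$, and so modes $e^{s_jt}\Phi_j(r)$.

### D. The criterion

By Eq. (23), $\Delta\ge0$ throughout the exterior exactly when $k\ge k_c$, where

$$k_c^2=\sup_{r>r_h}\frac{nrfP'}{P}=\sup_{r>r_h}\Big(-\frac{nrf\Lambda'}{E^2}\Big)\in[0,\infty].\tag{31}$$

We have proved the following result.

> **Stability criterion.** Consider a background satisfying the assumptions of Sec. II.
>
> 1. With reflecting boundary conditions, finite-energy polar perturbations with $k>0$ and $k\ge k_c$ have a conserved positive energy. Their master fields are bounded for all time on compact radial intervals. The axial and homogeneous sectors have no growing modes.
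> 2. For $0<k<k_c$ and any self-adjoint boundary condition, there are polar perturbations growing at least as fast as $e^{\Gamma t}$, for every $\Gamma>0$.
>
> Hence **a black string is linearly stable if and only if $\Lambda'(r)\ge0$ for all $r>r_h$**. A $(2+1)$ black hole is linearly stable if and only if $k_c^2\le1$, and a spherical one if and only if $k_c^2\le2$.

For the string, the condition says that the magnitude of the enclosed charge must not increase outward. If the string is compactified, the condition is that its lowest nonzero wave number be at least $k_c$.

## V. Stable Maxwell-supported solutions

For black strings, $f=r^2/\ell^2-4\ell\,m(r)/r$. We take $\mu$, $q$, $\lambda$, $a$ and $\ell$ to be positive.

### A. Bardeen-type black string

For $m=\mu r^3/(r^2+q^2\ell^2)^{3/2}$, we have

$$P=\frac{60\mu q^2\ell^3r^6}{(r^2+q^2\ell^2)^{7/2}},\qquad \frac{rP'}{P}=\frac{6q^2\ell^2-r^2}{r^2+q^2\ell^2}.\tag{32}$$

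The horizon satisfies $(r_h^2+q^2\ell^2)^{3/2}=4\mu\ell^3$ and exists for $\mu>q^3/4$. Stability is equivalent to $r_h\ge\sqrt6\,q\ell$, that is,

$$\mu\ge\frac{7^{3/2}}{4}\,q^3.\tag{33}$$

The lighter black strings have infinitely many growing modes for each $0<k<k_c$.

### B. Hayward-type black string

For $m=\mu r^3/(r^3+\lambda^3)$, we have

$$P=\frac{72\mu\ell\lambda^3r^7}{(r^3+\lambda^3)^3},\qquad \frac{rP'}{P}=\frac{7\lambda^3-2r^3}{r^3+\lambda^3}.\tag{34}$$

The horizon satisfies $r_h^3+\lambda^3=4\mu\ell^3$ and exists for $\mu>\lambda^3/(4\ell^3)$. Stability is equivalent to $r_h^3\ge7\lambda^3/2$, that is,

$$\mu\ge\frac{9\lambda^3}{8\ell^3}.\tag{35}$$

### C. Regular charged (2+1) black hole

The Cataldo–García metric [17] has $f=r^2/\ell^2-M(r)$, with $M=m+q^2\ln(r^2+a^2)$. Here

$$P=\frac{2q^2r^4}{(r^2+a^2)^2},\qquad \frac{rfP'}{P}=\frac{4a^2f}{r^2+a^2}.$$

The function $M$ is increasing and $M(r_h)>0$. Hence $f<r^2/\ell^2$ outside the horizon, while $f/r^2\to1/\ell^2$ at infinity. It follows that $k_c=2a/\ell$. The black hole is stable if and only if

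$$a\le\frac{\ell}{2},\tag{36}$$

whatever its mass and charge.

### D. Generating all stable regular black strings

For a string, Eq. (3) reads $[r^4(f/r^2)']'=P/r^2$. Regularity means that $f/r^2$, $f'/r$ and $f''$ are bounded at the origin. This fixes the first integration constant, and $f(r_h)=0$ fixes the second:

$$f(r)=r^2\int_{r_h}^r\frac{ds}{s^4}\int_0^s\frac{P(u)}{u^2}\,du.\tag{37}$$

Bounded curvature requires $P=O(r^4)$. Exchanging the integrals shows that $f/r^2$ is bounded exactly when $Pr^{-5}$ is integrable at zero. Conversely, these two conditions bound $f'/r$ and $f''$ as well.

The stable regular black strings of Sec. II are therefore exactly the metrics (37), with $r_h>0$ and $P$ positive and analytic, such that

$$P=O(r^4)\ \ (r\to0),\qquad \int_0^{r_h}\frac{P}{r^5}\,dr<\infty,\qquad P'\le0\ \ (r\ge r_h).\tag{38}$$

Since $P$ is then bounded, these metrics automatically have the black-string asymptotics $f=r^2/\ell^2-4\mu\ell/r+O(r^{-2})$, with

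$$\frac1{\ell^2}=\int_{r_h}^\infty\frac{ds}{s^4}\int_0^s\frac{P}{u^2}\,du,\qquad 12\mu\ell=\int_0^\infty\frac{P}{u^2}\,du.$$

The superpositions $m=\sum_ib_im_i$ of Ref. [1], with $b_i\ge0$, have $P=\sum_ib_iP_i$. They are stable exactly when $\sum_ib_iP_i'\le0$ outside the horizon of the combined solution. In particular, a Bardeen–Hayward combination is stable if $r_h$ is at least as large as both $\sqrt6\,q\ell$ and $(7/2)^{1/3}\lambda$. It is unstable if $r_h$ is smaller than both.

## VI. Physical properties

### A. Energy conditions and thermodynamics

Reference [1] examines the weak energy condition of the vacuum sector alone, $\Lambda-\Lambda_0\ge0$, where $\Lambda_0=-3/\ell^2$. Outside a stable string, $\Lambda$ increases strictly to $\Lambda_0$. That condition therefore fails at every exterior point of every stable string. The total density $\varrho-\Lambda_0$ remains positive, because $\varrho'<0$.

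The Bardeen-type and Hayward-type temperatures are, respectively,

$$T_H=\frac{3}{4\pi\ell^2}\,\frac{r_h^3}{r_h^2+q^2\ell^2},\qquad T_H=\frac{3}{4\pi\ell^2}\,\frac{r_h^4}{r_h^3+\lambda^3}.$$

Both increase with $r_h$. The heat capacity at fixed $q$ or $\lambda$ is thus positive even in the unstable ranges, so it does not detect the instability.

### B. The black-string interior

For a regular string, $U=k^2r+\int_0^rPu^{-2}du$ is positive at every radius. The reduction of Sec. III therefore holds inside the horizon too. Its principal part is

$$\ddot\psi=f^2\psi'',\qquad \Delta\,\ddot v=f^2v''.$$

The master equations are hyperbolic for all $k>0$ and all $r\ne r_h$ exactly when $fP'\le0$. This means that $P$ rises up to the horizon and falls beyond it.

Such profiles give regular strings with a stable exterior and with master equations that are hyperbolic down to the core. The strings that saturate Eqs. (33) and (35) are examples. The heavier members of these two families lose hyperbolicity at long wavelengths in a shell hidden behind the horizon. Wherever $P'>0$ and $\Delta>0$, the characteristics of $v$ lie outside the light cone.

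### C. Spherical black holes and smooth centers

Consider the spherical metrics $f=1-2m(r)/r$, with the mass functions of Secs. V A and V B. The ratios $rP'/P$ are still given by Eqs. (32) and (34), and stability requires $rfP'/P\le1$. The outer horizon lies at or beyond the minimum of $f$.

For the Hayward metric this gives $r_h^3\ge2\lambda^3$, so $rP'/P\le1$ and $f<1$ in the exterior. For the Bardeen metric it gives $r_h\ge\sqrt2\,q\ell$, so $rP'/P\le4/3$. In that case $P'$ is positive only for $r<\sqrt6\,q\ell$, where $f\le1-r_h/r\le1-1/\sqrt3<3/4$. Both exteriors are therefore stable for every mass that admits a horizon.

A smooth center behaves differently. Suppose that $f\to1$, $rf'\to0$ and $E$ is bounded as $r\to0$, in the spherical or the $(2+1)$ case. For the lowest mode, $k^2=n$, we have $U(0)=0$ and hence $U>0$ for $r>0$. If $\Delta\ge0$ near the origin, then $rP'/P\le3/2$ for small $r$. This bounds $P$ below by a positive multiple of $r^{3/2}$, which contradicts $P=O(r^{2n})$.

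Thus $\Delta<0$ at points arbitrarily close to the center, and the argument of Sec. IV C shows that the static core is unstable. This instability involves short radial wavelengths at low multipoles, whereas the NED instability of Refs. [8,9] involves high multipoles.

## VII. Conclusions

The condition $H\ge0$ decides whether a regular geometry can be supported by a Maxwell field in UG. We have shown that the critical wave number (31) decides whether its exterior is linearly stable. Stable regular black strings exist, and those with analytic profiles are given by Eqs. (37) and (38). Each of the three basic families of Ref. [1] contains both stable and unstable members, separated by the exact thresholds (33), (35) and (36).

The stability statements are linear and hold harmonic by harmonic, and they do not establish decay. The instabilities have unbounded growth rates, so in those sectors the linearized initial-value problem for Eq. (1) is ill posed. Nonlinear stability remains open, as does the effect of giving the charge carriers an inertia, which would modify Eq. (1).
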